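\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\MSpin}{\mathbf{MSpin}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MSL}{\mathbf{MSL}}
\newcommand{\MSp}{\mathbf{MSp}}
\newcommand{\MG}{\mathbf{MG}}
\newcommand{\KQ}{\mathbf{KQ}}
\newcommand{\kq}{\mathbf{kq}}
\newcommand{\kgl}{\mathbf{kgl}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\bar A}
\newcommand{\bH}{\bar H}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ext}{Ext}
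\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title{On the algebraic spin cobordism spectrum $\MSpin$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic not $2$ we construct motivic spectra $\MSpin$ and $\MSpin^c$ whose complex realizations are the classical spin and spin$^c$ cobordism spectra. They have Atiyah--Bott--Shapiro orientations $\MSpin\to\kq$ and $\MSpin^c\to\kgl$. We prove a motivic Anderson--Brown--Peterson theorem: after $2$-completion $\MSpin$ is a sum of suspensions of $H\ZZ/2$ and of explicit finite modules $\JJ_m$ over very effective hermitian $K$-theory. Where topology has two kinds of $K$-theory summand, infinitely many are needed. The spectrum $\MSpin^c$ splits $2$-locally into suspensions of $\kgl$ and $H\ZZ/2$.
\end{abstract}

\maketitle

\section{Introduction}

Voevodsky's spectrum $\MGL$ \cite{Vo1} is the algebraic counterpart of complex cobordism. Panin and Walter \cite{PW} added $\MSL$ and $\MSp$, which serve for theories like hermitian $K$-theory $\KQ$ that have Thom classes only for certain vector bundles. They noted that one can form similar spectra from the orthogonal groups, but did not pursue them. In topology, however, the cobordism theory which belongs to real $K$-theory is spin cobordism. Atiyah, Bott and Shapiro \cite{ABS} constructed an orientation $MSpin\to ko$. Anderson, Brown and Peterson \cite{ABP} proved that at the prime $2$ the spectrum $MSpin$ is a sum of suspensions of $ko$, of its cover $ko\langle2\rangle$, and of $H\ZZ/2$.

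In this paper we prove motivic versions of both theorems. The usual Thom space of a quadratic bundle $(E,q)$ has twice the desired dimension. We use instead the quotient $E/\QQ(E)$ by the affine quadric bundle $\QQ(E)=\{q=1\}$, whose complex points have the homotopy type of a real sphere bundle.

Such quadrics have been used as spheres before. Their invertibility was studied by Hu \cite{Hu} and Bachmann \cite{Ba}. Smirnov and Vishik \cite{SV} used their Gysin sequences to compute the cohomology of the Nisnevich classifying spaces of orthogonal groups, and Tanania \cite{Ta1,Ta2} treated spin and even Clifford groups. The closest earlier work is that of Ellis \cite{El}, who constructed algebraic analogues of $MO$ and $MSO$ and computed their coefficients in the manner of Thom and Wall. Recent work on cobordism and hermitian $K$-theory \cite{BH,NRZ,NZ} concerns Thom spectra of vector bundles. We know of no earlier treatment of the spin case.

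Write $\kq$ and $\kgl$ for the very effective covers of hermitian and algebraic $K$-theory, and $\HH=H\ZZ/2$. For a bigraded $\FF$-vector space $V$ let $\HH V$ be the corresponding sum of suspensions of $\HH$. In \S\ref{S:J} we construct a finite $\kq$-module $\JJ$ which plays the role of $ko\langle2\rangle$. We let $\JJ_m$ be what remains of its $m$-th smash power over $\kq$ when all summands $\HH$ are removed. Thus $\JJ_0=\kq$ and $\JJ_1=\JJ$. For a partition $\lambda$ let $o(\lambda)$ be the number of odd parts, and let $n(\lambda)=|\lambda|-o(\lambda)$.

\begin{thm}\label{T:main}
Let $k$ be a field of characteristic not $2$. There are very effective spectra and maps $\MSL\to\MSpin\to\MSpin^c\leftarrow\MGL$ in $SH(k)$ with the following properties.

\textup{(a)} For $k\subset\mathbb C$ the complex realizations of $\MSpin$ and $\MSpin^c$ are the classical spectra $MSpin$ and $MSpin^c$.

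\textup{(b)} There are maps $\alpha\colon\MSpin\to\kq$ and $\alpha^c\colon\MSpin^c\to\kgl$ which restrict to the units on the bottom cell. For a Nisnevich locally trivial spin bundle $E$ of rank $2n$ over a smooth $X$, the map $\alpha$ gives a Thom isomorphism $\KQ^{*,*}(X)\cong\KQ^{*+2n,*+n}(E/\QQ(E))$.

\textup{(c)} There is an equivalence
\[
\MSpin^\wedge_2\simeq\Bigl(\bigoplus_\lambda\Sigma^{4n(\lambda),2n(\lambda)}\JJ_{o(\lambda)}\oplus\HH V\Bigr)^\wedge_2,
\]
where $\lambda$ runs over the partitions with no part equal to $1$. Its component at the empty partition is $\alpha$.

\textup{(d)} There is an equivalence $\MSpin^c_{(2)}\simeq\bigoplus_\lambda\Sigma^{4|\lambda|,2|\lambda|}\kgl_{(2)}\oplus\HH V^c$, where $\lambda$ runs over all partitions.

\textup{(e)} No finite set of the $\JJ_m$, together with $\HH$, suffices for a decomposition of $\MSpin^\wedge_2$ as a completed sum of suspensions.
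\end{thm}

The spaces $V$ and $V^c$ are determined by the Poincar\'e series of the cohomology computed in \S\ref{S:cohom}, and do not depend on $k$.

Part (e) says that the literal analogue of the topological theorem is false. The reason is that the ``Joker'' module, which gives the cohomology of $ko\langle2\rangle$, has order $2$ in the classical stable Picard group of $A(1)$, but has infinite order motivically \cite{GIR,GL}. Each odd part of $\lambda$ contributes one Joker, and they no longer cancel in pairs.

The outline of the proof comes from \cite{ABP}: map out by Pontryagin classes and compare Margolis homology. Three things are new. The polynomial map \eqref{E:mu} gives explicit bonding maps, for which we can prove that the spinor classes are stable. A third Margolis homology, attached to the Hopf map $\eta$, has to be computed, and it dictates the summands. Finally we must produce Pontryagin classes with values in $\JJ$. They come from a vanishing theorem (Proposition~\ref{P:vanish}) in which that same homology removes all obstructions over any field.

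We do not construct ring structures, since \eqref{E:mu} requires one summand to be hyperbolic. The word ``orientation'' refers only to the properties in (b). We prove (c) after $2$-completion and make no claim about a $2$-local form of it.

\section{Preliminaries}

Everything in Theorem~\ref{T:main} is pulled back from the prime field, and pullback preserves equivalences mod $2$. So from now on $k$ is a prime field, with algebraic closure $\bar k$. Motivic spaces are simplicial presheaves on smooth $k$-schemes, and colimits are homotopy colimits. A bidegree $(p,q)$ has \emph{degree} $p$, \emph{weight} $q$, \emph{Chow degree} $p-2q$ and \emph{Milnor--Witt degree} $p-q$. Connectivity refers to the homotopy $t$-structure.

We write $H^{*,*}$ for mod $2$ motivic cohomology and $A$ for the motivic Steenrod algebra \cite{Vo2,HKO}. We have $H^{*,*}(k)=(K^M_*(k)/2)[\tau]$ by \cite{Vo3}. Let $\bA=A_{\bar k}/\tau$. It is a cocommutative Hopf algebra with dual $\FF[\xi_1,\xi_2,\dots]\otimes E[\tau_0,\tau_1,\dots]$, where $E$ denotes an exterior algebra. Its primitives are the $Q_i$ dual to $\tau_i$, of bidegree $(2^{i+1}-1,2^i-1)$, and the $P_i$ dual to $\xi_i$, of bidegree $(2^{i+1}-2,2^i-1)$. We have $Q_0=\Sq^1$, $P:=P_1=\Sq^2$ and $Q_1=Q_0P+PQ_0$, all of square zero. The subalgebra $\bA(1)$ generated by $Q_0$ and $P$ has as basis the alternating words of length at most $4$, the two words of length $4$ being equal.

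A module over a ring spectrum has \emph{finite type} if it is built by attaching cells whose weights are bounded below, with finitely many cells of Milnor--Witt degree $\le n$ for each $n$. An $\HH$-module is \emph{split} if it is the direct sum of such a family of cells. Retracts of split modules are split. A spectrum $X$ is \emph{split} if $\HH\wedge X$ is, and we then put
\[
\bH(X)=H^{*,*}(X_{\bar k})/\tau .
\]
This is an $\bA$-module, and its elements lift to $H^{*,*}(X)$.

The spectrum $\kq$ is an $E_\infty$-ring \cite{BH}. By \cite{ARO} we have $\kq/\eta\simeq\kgl$ and $\kgl/\beta\simeq H\ZZ$, with $\beta$ the Bott element. The spectra $\HH$, $\kgl$ and $\kq$ are split, and the last two have cohomology $A\mm E[Q_0,Q_1]$ and $A\mm A(1)$ \cite{HKO,ARO}. The spectra $H\ZZ_{(2)}$ and $\kgl_{(2)}$ are quotients of $\MGL_{(2)}$ by generators of the Lazard ring \cite{Ho,Sp}, so they have finite type over the $2$-local sphere.

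\begin{lem}\label{L:ft}
Let $\Lambda=\ZZ/2$ or $\ZZ_{(2)}$. A map of $H\Lambda$-modules of finite type is an equivalence if over $\bar k$ it induces an isomorphism on module maps to all suspensions of $\HH$. In particular a map of split spectra which is an isomorphism on $\bH$ is an $\HH$-equivalence.
\end{lem}

\begin{proof}
The cone $M$ has finite type. Since $f_1H\Lambda=0$, the effective cover $f_qM$ is built from the cells of weight $\ge q$. The slice $s_qM$ is $\Sigma^{0,q}H\Lambda\otimes K_q$, where $K_q$ is a bounded below complex of finitely generated $\Lambda$-modules which is unchanged by field extension. If $q$ were least with $K_q\ne0$, Nakayama's lemma would give a nonzero map $M\to s_qM\to\Sigma^{p,q}\HH$ over $\bar k$. So all slices vanish and $M=f_qM$ for all $q$. The connectivity of $f_qM$ tends to infinity, so $M=0$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.1]{BH}}]\label{T:BH}
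Let $X$ be very effective over a field of characteristic not $2$ and of finite virtual $2$-cohomological dimension. Then $X^\wedge_2\to X^\wedge_{2,\eta}$ is an isomorphism on $\pi_{*,*}$.
\end{thm}

\begin{lem}\label{L:hur}
\textup{(a)} If $C$ is bounded below and $H\ZZ\wedge C=0$, then $C/\eta=0$.

\textup{(b)} If $C$ is very effective and $\HH\wedge C=0$, then $C/2=0$.
\end{lem}

\begin{proof}
If $\pi$ is the lowest homotopy module of $C/\eta$, then that of $H\ZZ\wedge C/\eta$ is $\pi/\eta$. As $\eta$ is nilpotent on $\pi$, we get (a). In (b) it follows that $C/(2,\eta)=0$. By Theorem~\ref{T:BH} we have $\pi_{*,*}(C/2)=0$ over every finitely generated extension of $k$, so $C/2=0$.
\end{proof}

\section{The spectra $\MSpin$ and $\MSpin^c$}

For a nondegenerate quadratic space $(E,q)$ let $\QQ(E)=\{q=1\}\subset E$ and $S^E=E/\QQ(E)$. Let $\hyp^n=W\oplus W^\vee$, with $W=k^n$ and form $\langle v,f\rangle$. The projection $\QQ(\hyp^n)\to W-0$ is an affine bundle, so we have a $GL_n$-equivariant motivic equivalence
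\begin{equation}\label{E:hyp}
S^{\hyp^n}\xrightarrow{\sim}W/(W-0)=T^{\wedge n}.
\end{equation}
Consider the polynomial map
\begin{equation}\label{E:mu}
\mu\colon E\times\hyp^n\to E\oplus\hyp^n,\qquad(e,v,f)\mapsto\bigl(e,v,(1-q(e))f\bigr).
\end{equation}
It satisfies $1-q(\mu(e,v,f))=(1-q(e))(1-\langle v,f\rangle)$. So it induces an $O(E)\times GL_n$-equivariant map $\mu\colon S^E\wedge S^{\hyp^n}\to S^{E\oplus\hyp^n}$. These maps are strictly associative and are compatible with \eqref{E:hyp}.

\begin{lem}\label{L:mu}
The map $\mu\colon S^E\wedge S^{\hyp^n}\to S^{E\oplus\hyp^n}$ is a motivic equivalence.
\end{lem}

\begin{proof}
By associativity we may take $n=1$. Then $\mu$ maps $E\times\QQ(\hyp)$ isomorphically onto the open set $Y=\{v\ne0\}$ of $\QQ(E\oplus\hyp)$. The source and target of $\mu$ are the cofibers of the rows of
\[
\begin{array}{ccc}
(\QQ(E)\times\hyp)/(\QQ(E)\times\QQ(\hyp))&\longrightarrow&(E\times\hyp)/(E\times\QQ(\hyp))\\
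\downarrow&&\downarrow\\
\QQ(E\oplus\hyp)/Y&\longrightarrow&(E\oplus\hyp)/Y.
\end{array}
\]
The right vertical map is an equivalence by homotopy invariance. The left one is the equivalence \eqref{E:hyp} followed by the map induced by $\QQ(E)\times\Aff^1\to\QQ(E\oplus\hyp)$, $(e,v)\mapsto(e,v,0)$. This is transversal to the smooth divisor $\{v=0\}=\QQ(E)\times\Aff^1$, and on the divisors it is the zero section. So it is an equivalence by homotopy purity \cite{MV}.
\end{proof}

Let $G$ be one of $SO$, $Spin^c$, $Spin$, where $Spin^c$ is the even Clifford group. Let $G_{2n}$ be the corresponding group of $\hyp^n$. We write $X_{hG_{2n}}$ for homotopy orbits, formed with the bar construction, and pointed if $X$ is pointed. Thus $BG_{2n}=pt_{hG_{2n}}$ is the Nisnevich classifying space. Put $BG=\colim BG_{2n}$.

\begin{defn}
Let $\MG_{2n}=(S^{\hyp^n})_{hG_{2n}}$. The map $\mu$ gives bonding maps $\MG_{2n}\wedge S^{\hyp}\to\MG_{2n+2}$, and $S^\hyp\simeq T$. We set
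\[
\MG=\colim_n\Sigma^{-2n,-n}\Sigma^\infty\MG_{2n}.
\]
\end{defn}

These spectra are very effective and have Thom diagonals $\MG\to\MG\wedge BG_+$. The standard homomorphisms $SL_n\to Spin_{2n}$ and $GL_n\to Spin^c_{2n}$, together with \eqref{E:hyp}, give the maps $\MSL\to\MSpin$ and $\MGL\to\MSpin^c$.

\begin{prop}\label{P:betti}
The complex realization of $\MG$ is the classical Thom spectrum $MG$.
\end{prop}

\begin{proof}
The space $\QQ(\hyp^n)(\mathbb C)$ retracts onto the unit sphere of a positive definite real form, equivariantly for the maximal compact subgroup. So $\MG_{2n}$ realizes to the classical Thom space. By Lemma~\ref{L:mu} the realization of $\MG$ is the Thom spectrum of the pullback of a stable spherical fibration over $BSO$ which agrees with the usual one on each $BSO(2n)$. The classifying space for stable spherical fibrations has finite homotopy groups. So there is no $\varprojlim^1$ term, and the two fibrations are equivalent.
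\end{proof}

Let $G_{2n+1}\subset G_{2n+2}$ be the stabilizer of a vector of length $1$ in the last plane. Inside it $G_{2n}$ is the stabilizer of an orthogonal vector of length $-1$. For $r\ge5$ the map from $G_r$ to the quadric $G_r/G_{r-1}$ has Nisnevich local sections. This is Witt's theorem over local rings, together with the fact that the spinor norm of a hyperbolic plane is onto. By Lemma~\ref{L:mu} the unreduced suspension $\Theta_r$ of this quadric is the sphere $S^{r,\lfloor r/2\rfloor}$. So for a pointed $G_r$-space $X$ we have a cofiber sequence
\begin{equation}\label{E:gysin}
X_{hG_{r-1}}\to X_{hG_r}\to(X\wedge\Theta_r)_{hG_r}.
\end{equation}

\begin{lem}\label{L:cells}
The spectra $\MG$ and $\Sigma^\infty BG_+$ have finite type, and $\MSpin^c[\eta^{-1}]=0$.
\end{lem}

\begin{proof}
The Bruhat decomposition stratifies $G_r$ by schemes $\Aff^a\times\Gm^b$, on which all vector bundles are trivial. By purity $\Sigma^\infty G_r$ has finitely many cells, with $p\ge q\ge0$. The bar filtration of $X_{hG_r}$ has quotients $\Sigma^sG_r^{\wedge s}\wedge X$. So if $X$ is a sphere $S^{p,q}$, then $X_{hG_r}$ is stably of finite type, with cells of weight $\ge q$ and Milnor--Witt degree $\ge p-q$. The first claim now follows from \eqref{E:gysin}.

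For $G=Spin^c$ the map $\mu$ is equivariant for $G_{2n}\times GL_1$. So each bonding map factors through the smash product of $\MG_{2n}$ with $T\to\MGL_1$. This last map is $\mathbf P^1\to\mathbf P^\infty$, which vanishes when $\eta$ is inverted.
\end{proof}

\section{The cohomology of $BG$ and $\MG$}\label{S:cohom}

We use the following results; see \cite[\S3.1]{SV}, \cite[Theorem 1.1 and \S5]{Ta1} and \cite[Theorem 1.1]{Ta2}.

\begin{thm}[Smirnov--Vishik, Tanania]\label{T:SVT}
Over $\bar k$ we have $H^{*,*}(BSO_r)=\FF[\tau][w_2,\dots,w_r]$ with $w_i$ in bidegree $(i,\lfloor i/2\rfloor)$, compatibly in $r$. The Steenrod squares act on the $w_i$ by the classical Wu formula. The $2j$-th Chern class of the tautological bundle is $w_{2j}^2$. Put $\theta_0=w_2$ and $\theta_{a+1}=\Sq^{2^a}\theta_a$. Then $H^{*,*}(BSpin^c)$ and $H^{*,*}(BSpin)$ are the quotients of $H^{*,*}(BSO)$ by $(\theta_1,\theta_2,\dots)$ and $(\theta_0,\theta_1,\dots)$ respectively.
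\end{thm}

As in topology, $\theta_a\equiv w_{2^a+1}$ modulo decomposables for $a\ge1$. So these quotients are polynomial rings over $\FF[\tau]$.

Over $k$ the generator of $H^{2n,n}(S^{\hyp^n})$ extends uniquely to a Thom class $U$ on $\MG_{2n}$, because the weight $0$ cohomology of each $G_{2n}^s$ is that of a point. It gives a map $\HH\wedge\MG_{2n}\to\Sigma^{2n,n}\HH\wedge BG_{2n+}$ which is an equivalence on each level of the bar construction. Hence $\HH\wedge\MG\simeq\HH\wedge BG_+$. Over $\bar k$ the sequence \eqref{E:gysin} with $X=S^0$ identifies $H^{*,*}(\mathbf{MSO}_{2n})$ with the ideal generated by $w_{2n}$. The Wu formula then gives
\[
\Sq^iU=w_iU .
\]
This formula defines the $w_i$ over $k$. By Lemmas~\ref{L:ft} and \ref{L:cells} the monomials in them show that $BG_+$ and $\MG$ are split.

Write $R_G=\bH(BG_+)$ and $M_G=\bH(\MG)=R_GU$. Put $c_i=w_{2i}$ and $d_i=w_{2i+1}$. Both have weight $i$, and their Chow degrees are $0$ and $1$. We have
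\begin{gather*}
R_{SO}=\FF[c_i,d_i\mid i\ge1],\qquad
R_{Spin^c}=\FF[c_i,d_j\mid i\ge1,\ j\ne2^a],\\
R_{Spin}=\FF[c_i,d_j\mid i\ge2,\ j\ne2^a].
\end{gather*}
In the last two rings $d_1=d_2=0$ and every $d_{2^a}$ is decomposable, and in the last $c_1=0$. The operations $Q_0$, $Q_1$ and $P$ are derivations, and the Wu formula gives
\begin{equation}\label{E:wu}
\begin{aligned}
Q_0c_i&=d_i,&Q_1c_i&=d_{i+1}+d_1c_i,&Pc_i&=c_1c_i+(i-1)c_{i+1},\\
Q_0d_i&=0,&Q_1d_i&=d_1d_i,&Pd_i&=c_1d_i+i\,d_{i+1}.
\end{aligned}
\end{equation}

Over $\bar k$, inverting $\tau$ embeds the cohomology of $BG$ and $\MG$ in the classical cohomology tensored with $\FF[\tau^{\pm1}]$, compatibly with Steenrod operations. The classical Whitney coproduct preserves the image, since it becomes $w_n\mapsto\sum_{i+j=n}\tau^{ij\bmod2}w_i\otimes w_j$. So $R_G$ is a Hopf algebra, $M_G$ is a connected $\bA$-module coalgebra, and $R_G\otimes M_G\to M_G$ is a map of $\bA$-module coalgebras.

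From now on $G$ is $Spin^c$ or $Spin$, and $B$ is $E[Q_0,Q_1]$ or $\bA(1)$ respectively. In conjugate generators the dual of $\bA\mm B$ is
\begin{equation}\label{E:dual}
\FF[\xi_1,\xi_2,\dots]\otimes E[\tau_2,\tau_3,\dots]\quad\text{or}\quad\FF[\xi_1^2,\xi_2,\dots]\otimes E[\tau_2,\tau_3,\dots].
\end{equation}

\begin{lem}\label{L:unit}
The map $a\mapsto aU$ induces an isomorphism $\bA\mm B\cong\bA U\subset M_G$.
\end{lem}

\begin{proof}
We have $Q_0U=0$, $PU=c_1U$ and $Q_1U=d_1U$. So the map is defined on $\bA\mm B$. It is a map of connected coalgebras, so it is enough to check injectivity on primitives. Modulo decomposables we have
\begin{equation}\label{E:prim}
Q_aU\equiv d_{2^a-1}U,\qquad P_aU\equiv c_{2^a-1}U,\qquad\Sq^4U=c_2U .
\end{equation}
The first is the classical formula for $Q_aU$ as a Newton polynomial of odd degree. The second has Chow degree $0$, so it can be read off in $\MGL$, where it is again such a Newton polynomial. Thus the primitives $Q_a$ and $P_a$ for $a\ge2$, together with $P_1$ for $Spin^c$ or $\Sq^4$ for $Spin$, act nontrivially on $U$. They have distinct degrees, and by \eqref{E:dual} they span the primitives of $\bA\mm B$.
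\end{proof}

\section{Spin Thom classes in hermitian $K$-theory}

Let $\mathcal B$ be the presheaf of groupoids of nondegenerate symmetric bilinear bundles. A bundle $M$ on a simplicial presheaf $X$ is a map $X\to\mathcal B$. It has a class $[M]\in\KQ^{0,0}(X_+)$, which is additive and multiplicative \cite{PW2}.

Two bundles $M_0,M_1$ on $X$ and an isometry $\gamma$ between them over $X'\to X$ give a map from $X'\to X$ to the diagonal $\mathcal B\to\mathcal B\times\mathcal B$. The diagonal has a retraction, so a unique class on its cofiber restricts to $[M_0]-[M_1]$. Its pullback is the \emph{difference class}
\[
d(M_0,M_1,\gamma)\in\KQ^{0,0}(X/X').
\]
It is additive in triples, it is linear for tensoring with bundles on $X$, and $d(M_1,M_0,\gamma^{-1})=-d(M_0,M_1,\gamma)$. Indeed in the universal case of each identity $X'\to X$ has a retraction, so the identity can be checked on $X$. This method is that of \cite{ABS}.

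A \emph{Clifford module} for $(E,q)$ is a graded space $\Delta=\Delta^+\oplus\Delta^-$ with nondegenerate forms on $\Delta^\pm$, both symmetric or both symplectic, and a linear map $\gamma\colon E\to\Hom(\Delta^+,\Delta^-)$ with $\gamma(e)^*\gamma(e)=q(e)$ and $\gamma(e)\gamma(e)^*=q(e)$. The operator $D_e=\gamma(e)+\gamma(e)^*$ is odd and self-adjoint with square $q(e)$. The group $Spin(E)$ acts on $\Delta$ by isometries, and $\gamma$ is equivariant. In the symmetric case we get a class
\[
t(\Delta)=d(\Delta^+,\Delta^-,\gamma)\in\KQ^{0,0}\bigl((S^E)_{hSpin(E)}\bigr).
\]
The tensor product of Clifford modules for $E$ and $E'$ is one for $E\oplus E'$, with operator $D\otimes1+\varepsilon\otimes D'$, where $\varepsilon$ is the grading involution.

For a symplectic plane $N$ we have $\hyp^2\cong(\Hom(k^2,N),\det)$. This has the symplectic Clifford module $\Delta^+=k^2$, $\Delta^-=N$, $\gamma(e)=e$. Let $\Delta_1$ be the tensor product of two of these, for planes $N_1$ and $N_2$. It is a symmetric Clifford module for $\hyp^4$. Let $b\in\KQ^{0,0}(S^{\hyp^4})=\pi_{8,4}\KQ$ be the restriction of $t(\Delta_1)$ to the fiber. The next lemma is close to the description of Bott elements by Suslin matrices in \cite{AF}.

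\begin{lem}\label{L:b}
The element $b$ is invertible in $\pi_{*,*}\KQ$.
\end{lem}

\begin{proof}
The construction is equivariant for $SL(N_1)\times SL(N_2)$. So by \eqref{E:hyp} the class $b$ extends to $\MSp_2\wedge\MSp_2$. On the zero section this extension is $([k^2]-[N_1])([k^2]-[N_2])$. Up to sign and periodicity this is the product of the two Borel classes for the symplectic orientation of $\KQ$ \cite{PW2}. Restriction to the zero section is injective by \cite[Theorem 9.4]{PW}. So the extension is a unit times the product of the two Thom classes, and $b$ is a unit.
\end{proof}

\begin{lem}\label{L:stable}
Let $\Delta$ be a symmetric Clifford module for $E=\hyp^n$, $n\geq1$. Then $\mu^*t(\Delta\otimes\Delta_1)=t(\Delta)\times b$ on $(S^E)_{hSpin(E)}\wedge S^{\hyp^4}$.
\end{lem}

\begin{proof}
Let $\Gamma=O(\Delta^+)\times O(\Delta^-)$. Let $Z$ be the $\Gamma$-scheme of pairs $(\gamma,s)$ with $\gamma\colon\Delta^+\to\Delta^-$ and $\gamma^*\gamma=s$, $\gamma\gamma^*=s$. Let $Z_1=\{s=1\}$. The map $e\mapsto(\gamma(e),q(e))$ is an equivariant map of pairs $(E,\QQ(E))\to(Z,Z_1)$.

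Write $D=\gamma+\gamma^*$ on $Z$, and $D'$ for the operator of $\Delta_1$. On $Z\times\hyp^4$ the odd self-adjoint operator
\[
D\otimes1+\varepsilon\otimes D'_{(v,(1-s)f)}
\]
has square $s+(1-s)\langle v,f\rangle$. This is $1$ on $Z_1\times\hyp^4$ and on $Z\times\QQ(\hyp^4)$. So the operator defines a difference class $\zeta$ on $(Z/Z_1)_{h\Gamma}\wedge S^{\hyp^4}$, which pulls back to $\mu^*t(\Delta\otimes\Delta_1)$. It suffices to show $\zeta=d(\Delta^+,\Delta^-,\gamma)\times b$.

Scaling contracts $Z$ equivariantly to the origin, so $Z_{h\Gamma}\simeq B\Gamma$. The scheme $Z_1$ is a trivial $O(\Delta^-)$-torsor, so $(Z_1)_{h\Gamma}\simeq BO(\Delta^+)$. Therefore $(Z_1)_{h\Gamma}\to Z_{h\Gamma}$ has a retraction, and the identity can be checked on $B\Gamma_+\wedge S^{\hyp^4}$. There $D=0$ and $s=0$, the operator is $\varepsilon\otimes D'$, and both sides equal $([\Delta^+]-[\Delta^-])\times b$.
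\end{proof}

\begin{thm}\label{T:ABS}
There are maps $\alpha\colon\MSpin\to\kq$ and $\alpha^c\colon\MSpin^c\to\kgl$ with the properties of Theorem~\ref{T:main}\textup{(b)}.
\end{thm}

\begin{proof}
The classes $b^{-m}t(\Delta_1^{\otimes m})\in\KQ^{8m,4m}(\MSpin_{8m})$ are compatible with the bonding maps by Lemma~\ref{L:stable} and the associativity of $\mu$. They restrict to $1$ on the bottom cell. The Milnor sequence gives a map $\MSpin\to\KQ$, which lifts to $\kq$ because $\MSpin$ is very effective. The resulting Thom class of a trivial bundle is the suspension of $1$, and the Thom isomorphism follows by Nisnevich descent.

The even Clifford group also acts on $\Delta$, with $\gamma$ equivariant. So the same argument gives $\alpha^c$. One uses vector bundles and general linear groups, and takes for $Z$ the scheme of $(\gamma,\gamma',s)$ with $\gamma'\gamma=s$ and $\gamma\gamma'=s$.
\end{proof}

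\section{Module coalgebras over $\bA$}

In this section and the next, modules are bounded below and finite-dimensional in each degree. Let $Q$ run over $Q_0,Q_1$ if $B=E[Q_0,Q_1]$, and over $Q_0,Q_1,P$ if $B=\bA(1)$. The \emph{Margolis homology} $H(K;Q)=\ker Q/\operatorname{im}Q$ satisfies the K\"unneth formula. A map of $B$-modules is a \emph{stable equivalence} if it is an isomorphism on each $H(-;Q)$. Free $B$-modules are injective. The following criterion is known for finite modules \cite{GIR}.

\begin{lem}\label{L:free}
A $B$-module $K$ is free if and only if all $H(K;Q)$ vanish.
\end{lem}

\begin{proof}
For an exterior algebra on generators of distinct degrees this is \cite[Theorem 3.1]{AM}. Let $B=\bA(1)$ and suppose the homologies vanish. The element $Q_1$ is central and $B/(Q_1)=E[Q_0,P]$. The module $K$ is free over $E[Q_0,Q_1]$ and over $E[P,Q_1]$. So $K/Q_1K$ is free over $E[Q_0]$ and $E[P]$, hence over $E[Q_0,P]$. As $K$ is free over $E[Q_1]$, a lift of a basis is a $B$-basis. The converse is clear.
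\end{proof}

The next result is a form of the algebraic theorem of \cite{ABP}, and it uses their filtration.

\begin{prop}\label{P:MM}
Let $M$ be a connected $\bA$-module coalgebra with unit $U$ such that $\bA U\cong\bA\mm B$. Let $N$ be a $B$-module without free summands, and let $f\colon\bA\otimes_BN\to M$ be an $\bA$-linear stable equivalence. Then $f$ extends to an isomorphism $(\bA\otimes_BN)\oplus F\to M$ with $F$ free over $\bA$.
\end{prop}

\begin{proof}
Let $M^{[n]}$ be the submodule generated by the elements of degree $\le n$. We first show that $L=M^{[n]}/M^{[n-1]}$ is induced from $B$. Let $L'$ be the $B$-submodule generated by the elements of degree $n$. The coproduct induces an $\bA$-linear map $L\to M\otimes L$ which sends $x\in L'$ to $U\otimes x$. Choose a homogeneous basis $a_i$ of $\bA$ as a right $B$-module. Then $a_ix$ is sent to $a_iU\otimes x$ plus terms whose first factor has lower degree. The $a_iU$ are linearly independent. So the surjection $\bA\otimes_BL'\to L$ is injective.

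Put $I=\bA\otimes_BN$. Let $F\to M$ be a map from a free module which lifts a minimal set of generators of the cokernel of $f$. Let $K$ be the kernel of $I\oplus F\to M$. It is $B$-free by Lemma~\ref{L:free}. So $\Ext^1_{\bA}(\bA\otimes_BL',K)=\Ext^1_B(L',K)=0$ for each layer, and hence $\Ext^1_{\bA}(M,K)=0$. Thus there is a retraction $r\colon I\oplus F\to K$. As $K$ is a summand of an induced module, it is a summand of $\bA\otimes_BK$. So it is free over $\bA$.

By the minimality of $F$, the indecomposables of $K$ lie in those of $I$. So $r$ maps $I$ onto $K$. If $K\ne0$, then $I$ maps onto a suspension of $\bA$, and some $x\in N$ maps to the generator. Then $Bx$ is free and hence a summand of $N$, which is excluded. So $K=0$.
\end{proof}

\section{The Margolis homology of $\MG$}

Put $p_j(Q)=c_j^2$, except that $p_j(P)=d_j^2$ for odd $j$.

We define $B$-modules $N_j$ and maps $\varphi_j\colon N_j\to R_{SO}$. If $G=Spin^c$ or $j$ is even, then $N_j=\FF$ in bidegree $(4j,2j)$, and $\varphi_j(1)=c_j^2$. If $G=Spin$ and $j$ is odd, then $N_j$ is the \emph{Joker} $B/BQ_0P$ on a generator $g$ of bidegree $(4j-2,2j-1)$. It has the basis
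\[
g,\quad Q_0g,\quad Pg,\quad PQ_0g,\quad Q_0PQ_0g=Q_0Q_1g .
\]
Its $Q_0$- and $Q_1$-homology is spanned by $Pg$, and its $P$-homology by $Q_0Q_1g$. We set $\varphi_j(g)=c_{j-1}c_j$, with $c_0=1$ and $d_0=0$. By \eqref{E:wu} we have
\begin{equation}\label{E:joker}
P(c_{j-1}c_j)=c_j^2,\qquad Q_0Q_1(c_{j-1}c_j)=d_j^2+P(d_{j-1}d_j).
\end{equation}
The first formula shows that $\varphi_j$ is well defined. For a partition $\lambda$ put $N_\lambda=\bigotimes N_{\lambda_i}$, and let $\varphi_\lambda\colon N_\lambda\to R_{SO}$ be the product of the $\varphi_{\lambda_i}$.

\begin{lem}\label{L:BSO}
We have $H(R_{SO};Q)=\FF[p_1(Q),p_2(Q),\dots]$. The map $\bigoplus_\lambda N_\lambda\to R_{SO}$, summed over all partitions, is a stable equivalence.
\end{lem}

\begin{proof}
By \eqref{E:wu} the complex $R_{SO}$ is a tensor product of complexes $\FF[x,Qx]$, with homology $\FF[x^2]$. For $Q=Q_0,Q_1$ the element $x$ runs over all $c_i$. For $Q=P$ it runs over the $c_i$ with $i$ even and the $d_i$ with $i$ odd. For $Q_1$ and $P$ there is one further factor $\FF[z]$ with $Qz=z^2$, where $z=d_1$ and $z=c_1$ respectively, and its homology is $\FF$. This proves the first claim. By \eqref{E:joker} the map $\varphi_j$ sends the generator of $H(N_j;Q)$ to $p_j(Q)$, which gives the second.
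\end{proof}

Let $S(Q)$ be the polynomial ring on the $p_j(Q)$, with $j\ge1$ for $Spin^c$ and $j\ge2$ for $Spin$.

\begin{lem}\label{L:marg}
Multiplication $S(Q)\otimes H(\bA U;Q)\to H(M_G;Q)$ is an isomorphism.
\end{lem}

\begin{proof}
On \eqref{E:dual} the operations act as derivations with $Q_i\tau_n=\xi_{n-i}^{2^i}$, $P\xi_n=\xi_{n-1}^2$ for $n\ge2$, and $Q_i\xi_n=P\tau_n=0$. These are Koszul complexes, and their homology is in the third column below.
\[
\begin{array}{ccccc}
G&Q&\text{dual of }H(\bA U;Q)&\text{unpaired generators}&\theta\\ \hline
Spin^c&Q_0&\FF[\xi_1]&c_{2^a},\ a\ge0&P_1\\
Spin^c&Q_1&E[\xi_a\mid a\ge1]&c_{2^a-1},\ a\ge1&P_a\\
Spin&Q_0&\FF[\xi_1^2]&c_{2^a},\ a\ge1&\Sq^4\\
Spin&Q_1&E[\xi_a\mid a\ge2]&c_{2^a-1},\ a\ge2&P_a\\
Spin&P&E[\tau_a\mid a\ge2]&d_{2^a-1},\ a\ge2&Q_a
\end{array}
\]
Since $QU=0$ we have $H(M_G;Q)=H(R_G;Q)U$. Filter $R_G$ by the powers of its augmentation ideal. On the associated graded ring $Q$ acts through the linear parts of \eqref{E:wu}, in which each $d_{2^a}$ counts as $0$. These pair off the polynomial generators, except for those in the fourth column. So in each degree the dimension of $H(M_G;Q)$ is at most that of $S(Q)$ tensored with an exterior algebra on the unpaired generators. By the table this is the dimension of the source. It remains to prove injectivity.

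First, $S(Q)$ injects into $H(R_G;Q)$. For $Q_0$ and $Q_1$ this holds because boundaries have positive Chow degree. For $P$ the boundaries lie in the ideal $\mathfrak a$ generated by the $c_i$ with $i$ odd and the $d_i$ with $i$ even. For $a\ge2$ the relation $\theta_a$ has Chow degree $1$ and even weight, so each of its monomials lies in $\mathfrak a$. Hence $R_{Spin}/\mathfrak a$ is the polynomial ring on the $c_i$ with $i$ even and the $d_i$ with $i\ge3$ odd, and $S(P)$ injects into it.

So $S(Q)$ is the image of $H(R_{SO};Q)$ and is a Hopf subalgebra. Our map is therefore a map of connected coalgebras, and we need only check it on primitives. Let $\theta$ be an operation in the last column. Then $\theta U$ is primitive. It is a cycle: for $Q=Q_0$ because $d_1=d_2=0$, and otherwise because $\theta$ commutes with $Q$. By \eqref{E:prim} its linear part is an unpaired generator, so it is not a boundary in $M_G$. By the third column these classes span the primitives of $H(\bA U;Q)$. They lie in distinct degrees in which $S(Q)$ vanishes. This proves injectivity.
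\end{proof}

Call $\lambda$ \emph{admissible} if $G=Spin^c$, or if $G=Spin$ and $\lambda$ has no part equal to $1$.

\begin{thm}\label{T:marg}
The map
\[
f\colon\bigoplus_{\lambda\text{ admissible}}\bA\otimes_BN_\lambda\to M_G,\qquad a\otimes x\mapsto a(\varphi_\lambda(x)U),
\]
is a stable equivalence.
\end{thm}

\begin{proof}
For an $\bA$-module $X$ the coproduct gives an isomorphism $\bA\otimes_BX\cong\bA\mm B\otimes X$. For $X=R_{SO}$ it identifies the map $a\otimes x\mapsto a(xU)$ with the multiplication $\bA U\otimes R_{SO}\to M_G$. This is surjective on Margolis homology by Lemma~\ref{L:marg}. Induction preserves stable equivalences, by Lemma~\ref{L:free} and because $\bA$ is $B$-free on both sides. So by Lemma~\ref{L:BSO} the map $f$, extended to all partitions, is surjective on Margolis homology. For $G=Spin$ the inadmissible summands map to zero, because $\varphi_1(g)=c_1$ vanishes in $R_{Spin}$. Hence $f$ itself is surjective on Margolis homology.

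Each $N_j$ extends to an $\bA$-module. For the Joker this holds because it lives in two adjacent weights, and $\bA$ agrees with $\bA(1)$ in weights $\le1$. Therefore
\begin{equation}\label{E:ind}
H(\bA\otimes_BN_\lambda;Q)\cong H(\bA\mm B;Q)\otimes H(N_\lambda;Q).
\end{equation}
By Lemma~\ref{L:marg} the source and target of $f$ have Margolis homology of the same dimension in each degree.
\end{proof}

\section{The splitting of $\MSpin^c$}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(d)}]
The theory $\kgl$ is oriented. Multiply $\alpha^c$ by the product of the $2\lambda_i$-th Chern classes of the tautological bundle. This gives maps $\MSpin^c\to\Sigma^{4|\lambda|,2|\lambda|}\kgl$. By Theorem~\ref{T:SVT} they induce on $\bH$ the map $f$ of Theorem~\ref{T:marg}. By Lemma~\ref{L:unit} and Proposition~\ref{P:MM}, $f$ becomes an isomorphism after we add a free module. Lift its generators to $H^{*,*}(\MSpin^c)$. We obtain a map
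\[
\MSpin^c_{(2)}\to\bigoplus_\lambda\Sigma^{4|\lambda|,2|\lambda|}\kgl_{(2)}\oplus\HH V^c
\]
which is an isomorphism on $\bH$. Here the sum is also the product, because the connectivities tend to infinity. The cone $C$ has finite type over the $2$-local sphere. So $H\ZZ\wedge C=0$ by Lemma~\ref{L:ft}, and $C/\eta=0$ by Lemma~\ref{L:hur}. But $C[\eta^{-1}]=0$ by Lemma~\ref{L:cells}. So $C=0$.
\end{proof}

\section{The $\kq$-modules $\JJ_m$}\label{S:J}

From now on $G=Spin$ and $B=\bA(1)$. We write $\otimes$ for the smash product of $\kq$-modules and $D$ for duality over $\kq$. For a $\kq$-module $Y$ let $H^{*,*}_\kq(Y)$ consist of the $\kq$-linear maps to suspensions of $\HH$. Call $Y$ \emph{relatively split} if $\HH\otimes Y$ is split, and then put $\bH_\kq(Y)=H^{*,*}_\kq(Y_{\bar k})/\tau$.

The module $\HH=\kq/(\eta,\beta,2)$ is finite, with eight cells. As $\kq$ has cohomology $A\mm A(1)$, the module $\HH\wedge\HH$ is free over $\HH\wedge\kq$. It follows that $\HH\otimes\HH=\HH\wedge_{\HH\wedge\kq}(\HH\wedge\HH)$ is split and that $H^{*,*}_\kq(\HH)=A(1)$. So $\bH_\kq(Y)$ is a $B$-module. On finite relatively split modules $\bH_\kq$ commutes with tensor products and duals. For a split spectrum $X$ we have $\bH_\kq(\kq\wedge X)=\bH(X)$.

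A finite relatively split $Y$ is split, since $\HH\wedge Y$ is a retract of $\HH\wedge(\HH\otimes Y)$. Moreover
\begin{equation}\label{E:rel}
\bH(Y)=\bA\otimes_B\bH_\kq(Y).
\end{equation}
Indeed $A\otimes_{A(1)}H^{*,*}_\kq(Y)\to H^{*,*}(Y)$ is a map of cohomology theories which is an isomorphism for $Y=\kq$.

Let $h=1+\langle-1\rangle\in\pi_{0,0}$ be the hyperbolic class. Since $h\eta=0$, there is a three-cell spectrum $C=S^0\cup_he^{1,0}\cup_\eta e^{3,1}$. It is split, and $\bH(C)$ has a basis $x,Q_0x,PQ_0x$. The class $x$ gives a $\kq$-linear map $\kq\wedge C\to\HH$.

\begin{defn}
Let $\JJ=\Sigma^{8,3}D\bigl(\operatorname{cofib}(\kq\wedge C\to\HH)\bigr)$.
\end{defn}

The map $B\to\bH(C)$ is onto. So the cofiber is relatively split, and its $\bH_\kq$ is the kernel, with basis $P$, $Q_0P$, $Q_0PQ_0$, $PQ_0P$, $Q_0PQ_0P$. Dualizing gives $\bH_\kq(\JJ)\cong N_1$. All cells of $\JJ$ have $p\ge q\ge0$, so it is very effective.

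Choose a maximal free $B$-submodule of $N_1^{\otimes m}=\bH_\kq(\JJ^{\otimes m})$. Lift a basis to a $\kq$-linear map $\rho\colon\JJ^{\otimes m}\to\HH V_m$.

\begin{defn}
Let $\JJ_m$ be the fiber of $\rho$.
\end{defn}

The choices made in these two definitions will not matter.

\begin{lem}\label{L:Jm}
We have $\JJ^{\otimes m}\simeq\JJ_m\oplus\HH V_m$. The module $\bH_\kq(\JJ_m)$ has no free summand, and its inclusion in $N_1^{\otimes m}$ is a stable equivalence.
\end{lem}

\begin{proof}
The map $\HH\otimes\rho$ is a map of finite split $\HH$-modules which is surjective modulo the augmentation ideal of the coefficients. So it has a section. Since $\HH V_m$ is finite and its dual is an $\HH$-module, we have
\[
\Hom_\kq(\HH V_m,Y)\simeq D(\HH V_m)\wedge_\HH(\HH\otimes Y)
\]
naturally in $Y$. So $\Hom_\kq(\HH V_m,\rho)$ has a section, and the identity of $\HH V_m$ lifts through $\rho$. The rest follows from the maximality of the free submodule.
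\end{proof}

\section{Tautological Pontryagin elements}

Put $\mathbf K_j=\Sigma^{4j,2j}\kq$ for $j$ even and $\mathbf K_j=\Sigma^{4j-4,2j-2}\JJ$ for $j$ odd. Then $\bH_\kq(\mathbf K_j)=N_j$. We wish to realize $\varphi_j$ by a map.

Fix $j$. Let $X=BSO_+\wedge D\mathbf K_j$ and $L=H^{*,*}_\kq(X)$. This is a free module over the coefficients. Its reduction is $\bar L=R_{SO}\otimes N_j^\vee$, and $\varphi_j$ is a $B$-invariant element of $\bar L^{0,0}$. Lemmas~\ref{L:free} and \ref{L:BSO} give two properties.
\begin{enumerate}
\item[(i)] Over $E[Q_0,Q_1]$, the module $\bar L$ is the sum of a free module and a trivial module concentrated in Chow degree $0$.
\item[(ii)] $H(\bar L;P)$ is concentrated in Milnor--Witt degrees divisible by $4$.
\end{enumerate}
For (ii), note that $p_i(P)$ has Milnor--Witt degree $2i$ for $i$ even and $2i+2$ for $i$ odd.

Write $\Ext^s_{a,b}(L)$ for $\Ext^s_{A(1)}(H^{*,*}(k),L)$ in stem $a$ and weight $b$, as in the Adams spectral sequence. Thus invariants in $L^{p,q}$ have $(a,b)=(-p,-q)$. Over $\bar k$ the cohomology of $A(1)$ is \cite{IS}
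\begin{equation}\label{E:ext}
\FF[\tau,h_0,h_1,u,v]/(h_0h_1,\ \tau h_1^3,\ h_1u,\ u^2-h_0^2v).
\end{equation}
The generators have $(s;a,b)$ equal to $(0;0,-1)$, $(1;0,0)$, $(1;1,1)$, $(3;4,2)$ and $(4;8,4)$ respectively. In particular $b\le s$ throughout, and inverting $h_1$ gives $\FF[h_1^{\pm1},v]$.

\begin{prop}\label{P:vanish}
Suppose $s\ge1$, $a-2b<0$ and $a-b\not\equiv0\pmod4$. Then $\Ext^s_{a,b}(L)=0$, both over $\bar k$ and over $k$.
\end{prop}

\begin{proof}
We first work over $\bar k$. The cohomology of $E[Q_0,Q_1]$ over $\FF$ is polynomial on two classes with $a-2b=0$, and $\tau$ has $a-2b=2$. Filter $L$ by powers of $\tau$ and use (i). We find that $\Ext^s$ of $L$ over $E[Q_0,Q_1]$ vanishes for $s\ge1$ and $a-2b<0$. The module $A(1)\mm E[Q_0,Q_1]$ is the extension of $\FF[\tau]$ by $\Sigma^{2,1}\FF[\tau]$ with class $h_1$. So the kernel of $h_1$ on $\Ext^s_{a,b}(L)$ is a quotient of the Ext group over $E[Q_0,Q_1]$ in degree $(s;a+2,b+1)$. Hence $h_1$ is injective for $s\ge1$ and $a-2b<0$. It preserves this range, and it preserves $a-b$. So it suffices to show that $h_1^{-1}\Ext(L)$ vanishes for $a-b\not\equiv0\pmod4$.

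Let $L_n\subset L$ be the $\FF[\tau]$-span of the basis elements of Milnor--Witt degree $\ge n$. Both $\Sq^1$ and $\Sq^2$ raise this degree by $1$, while $\tau$ lowers it. So the $L_n$ are submodules with trivial quotients $L_n/L_{n+1}$. We get a spectral sequence for $h_1^{-1}\Ext(L)$ with
\[
E_1=\bar L\otimes\FF[h_1^{\pm1},v],\qquad d_1=h_0Q_0+h_1P=h_1P .
\]
It converges for the following reason. By \eqref{E:ext} a basis element of weight $q$ contributes only where $b-s\le-q$. There are finitely many basis elements of weight $\le s-b$, and $h_1$ preserves $b-s$. So for each value of $b-s$ the filtration is finite. Now $E_2=H(\bar L;P)\otimes\FF[h_1^{\pm1},v]$, and by (ii) this is concentrated in $a-b\equiv0\pmod4$.

Over $k$ let $I$ be the ideal generated by $K^M_{>0}(k)/2$, whose elements are central in $A(1)$. The bar resolution of $H^{*,*}(k)$ is finitely generated in each homological degree, and modulo $I$ it is the bar resolution over $\bar k$. So
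\begin{equation}\label{E:KM}
\Ext^s_{a,b}(I^nL/I^{n+1}L)=K^M_n(k)/2\otimes\Ext^s_{a+n,b+n}(L_{\bar k}).
\end{equation}
In our range these groups vanish for all $n\ge0$. The $I$-adic filtration is finite in each degree, and the result follows.
\end{proof}

\begin{thm}\label{T:pont}
There is a map $\pi_j\colon\Sigma^\infty BSO_+\to(\mathbf K_j)^\wedge_2$ whose $\kq$-linear extension induces $\varphi_j\colon N_j\to R_{SO}$.
\end{thm}

\begin{proof}
We lift $\varphi_j\in\bar L^{0,0}$ in three steps. The obstruction to lifting it to an invariant of $L_{\bar k}$ lies in $\Ext^1_{-1,1}(L_{\bar k})$, which vanishes by Proposition~\ref{P:vanish}. The obstruction to lifting further to an invariant of $L$ lies in $\Ext^1_{-1,0}(IL)$, which vanishes by \eqref{E:KM}.

Now map $X$ into the cosimplicial $\kq$-module $\HH^{\otimes(\bullet+1)}$. Each term is a finite sum of suspensions of $\HH$, and their relative cohomologies form a free resolution of $H^{*,*}(k)$. So the resulting spectral sequence has $E_2=\Ext(L)$. The obstructions to lifting our invariant through the tower of partial totalizations lie in the groups $\Ext^s_{-1,0}(L)$ with $s\ge2$, and these vanish. We obtain a $\kq$-linear map from $X$ to the totalization $\mathbf T$.

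We claim $\mathbf T=\kq^\wedge_{2,\eta}$. It is $(2,\eta)$-complete, being a limit of $\HH$-modules. Since $\HH$ is a finite $\kq$-module, $\mathbf T\otimes Y$ is the $\HH$-localization of any finite $\kq$-module $Y$. The module $\kq/(2,\eta)=\kgl/2$ is $\HH$-local, because by connectivity it is the limit of its quotients by the $\beta^n$. So $\kq\to\mathbf T$ is an equivalence modulo $(2,\eta)$, which proves the claim.

Finally $X$ is cellular by Lemma~\ref{L:cells}. So by Theorem~\ref{T:BH} our map lifts to $X\to\kq^\wedge_2$. Its adjoint is $\pi_j$.
\end{proof}

\section{The splitting of $\MSpin$}

Parts (a), (b) and (d) of Theorem~\ref{T:main} have been proved in Proposition~\ref{P:betti}, Theorem~\ref{T:ABS} and \S8.

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(c)}]
Let $\lambda$ be admissible. We have $\bigotimes_i\mathbf K_{\lambda_i}=\Sigma^{4n(\lambda),2n(\lambda)}\JJ^{\otimes o(\lambda)}$. The Thom diagonal, the orientation $\alpha$, the product of the $\pi_{\lambda_i}$ and the projection of Lemma~\ref{L:Jm} give a map
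\[
\MSpin\to\kq\wedge BSO_+\to\bigl(\Sigma^{4n(\lambda),2n(\lambda)}\JJ^{\otimes o(\lambda)}\bigr)^\wedge_2\to\bigl(\Sigma^{4n(\lambda),2n(\lambda)}\JJ_{o(\lambda)}\bigr)^\wedge_2 .
\]
Let $N'_\lambda\subset N_\lambda$ be the summand given by that projection. The map $\alpha$ pulls the generator of $\bH(\kq)$ back to $U$. So by \eqref{E:rel} and Theorem~\ref{T:pont} our map induces on $\bH$ the restriction to $\bA\otimes_BN'_\lambda$ of the map $f$ of Theorem~\ref{T:marg}.

The module $\bigoplus N'_\lambda$ has no free summand, since the top class of $B$ kills each $N'_\lambda$. Its inclusion in $\bigoplus N_\lambda$ is a stable equivalence. So Theorem~\ref{T:marg}, Lemma~\ref{L:unit} and Proposition~\ref{P:MM} give a free complement $F\subset M_{Spin}$. Lift its generators to a map $\MSpin\to\HH V$.

Let $Y$ be the sum in the statement, before completion. As $n(\lambda)\ge2|\lambda|/3$, it is split and it is also the product of its summands. We have constructed a map $\MSpin\to Y^\wedge_2$ which is an isomorphism on $\bH$. By Lemma~\ref{L:ft} it is an $\HH$-equivalence. The cone of $\MSpin/2\to Y/2$ is therefore very effective and $\HH$-acyclic. It is killed by a power of $2$, so it vanishes by Lemma~\ref{L:hur}. Hence $\MSpin^\wedge_2\simeq Y^\wedge_2$.
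\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}\textup{(e)}]
By \eqref{E:ind} and \eqref{E:rel}, $H(\bH(\JJ_m);Q)$ is a suspension of $H(\bA\mm B;Q)$. The shift has Chow degree $0$ for $Q=Q_0$ and Chow degree $2m$ for $Q=P$. The module $\bH(\HH)$ has no Margolis homology.

Suppose there were a decomposition using only $\HH$ and the $\JJ_m$ with $m\le m_0$. By Lemma~\ref{L:marg} the $Q_0$-homology of $M_{Spin}$ lies in Chow degree $0$. So each $\JJ_m$ would be suspended by a bidegree of Chow degree $0$. Divide the bigraded Poincar\'e series of $H(M_{Spin};P)$ by that of $H(\bA\mm B;P)$. The quotient would be supported in Chow degrees $\le2m_0$. By Lemma~\ref{L:marg} the quotient is the series of $S(P)$. This ring contains all powers of $d_3^2$, whose Chow degrees are unbounded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra}, Topology \textbf{10} (1971).

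\bibitem{ARO} A.~Ananyevskiy, O.~R\"ondigs and P.~A. {\O}stv{\ae}r, \emph{On very effective hermitian $K$-theory}, Math. Z. \textbf{294} (2020).

\bibitem{ABP} D.~W. Anderson, E.~H. Brown and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. \textbf{86} (1967).

\bibitem{AF} A.~Asok and J.~Fasel, \emph{An explicit $KO$-degree map and applications}, J. Topol. \textbf{10} (2017).

\bibitem{ABS} M.~F. Atiyah, R.~Bott and A.~Shapiro, \emph{Clifford modules}, Topology \textbf{3} (1964), suppl.~1.

\bibitem{Ba} T.~Bachmann, \emph{On the invertibility of motives of affine quadrics}, Doc. Math. \textbf{22} (2017).

\bibitem{BH} T.~Bachmann and M.~J. Hopkins, \emph{$\eta$-periodic motivic stable homotopy theory over fields}, arXiv:2005.06778.

\bibitem{El} D.~Ellis, \emph{Motivic analogues of MO and MSO}, Ann. K-Theory \textbf{4} (2019).

\bibitem{GL} X.~Gao and A.~Li, \emph{The stable Picard group of finite Adams Hopf algebroids with an application to the $\mathbb R$-motivic Steenrod subalgebra $\mathcal A(1)^{\mathbb R}$}, arXiv:2306.12527.

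\bibitem{GIR} B.~Gheorghe, D.~C. Isaksen and N.~Ricka, \emph{The Picard group of motivic $A(1)$}, arXiv:1606.05191.

\bibitem{Ho} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. \textbf{702} (2015).

\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{Hu} P.~Hu, \emph{On the Picard group of the stable $\Aff^1$-homotopy category}, Topology \textbf{44} (2005).

\bibitem{IS} D.~C. Isaksen and A.~Shkembi, \emph{Motivic connective $K$-theories and the cohomology of $A(1)$}, J. K-Theory \textbf{7} (2011).

\bibitem{MV} F.~Morel and V.~Voevodsky, \emph{$\Aff^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999).

\bibitem{NRZ} A.~Nandy, O.~R\"ondigs and E.~Zolotarev, \emph{Slices of the special linear algebraic cobordism spectrum}, arXiv:2606.05020.

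\bibitem{NZ} A.~Nandy and E.~Zolotarev, \emph{On the metalinear algebraic cobordism spectrum}, arXiv:2606.12001.

\bibitem{PW} I.~Panin and C.~Walter, \emph{On the algebraic cobordism spectra $\MSL$ and $\MSp$}, arXiv:1011.0651.

\bibitem{PW2} I.~Panin and C.~Walter, \emph{On the motivic commutative ring spectrum $\mathbf{BO}$}, arXiv:1011.0650.

\bibitem{SV} A.~Smirnov and A.~Vishik, \emph{Subtle characteristic classes}, arXiv:1401.6661.

\bibitem{Sp} M.~Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem{Ta1} F.~Tanania, \emph{Subtle characteristic classes for $Spin$-torsors}, arXiv:1904.01907.

\bibitem{Ta2} F.~Tanania, \emph{Motivic cohomology of the Nisnevich classifying space of even Clifford groups}, arXiv:2302.04772.

\bibitem{Vo1} V.~Voevodsky, \emph{$\Aff^1$-homotopy theory}, Doc. Math., Extra Vol. ICM I (1998).

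\bibitem{Vo2} V.~Voevodsky, \emph{Reduced power operations in motivic cohomology}, Publ. Math. IH\'ES \textbf{98} (2003).

\bibitem{Vo3} V.~Voevodsky, \emph{Motivic cohomology with $\ZZ/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003).

\end{thebibliography}

\end{document}
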